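\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\Large\bf A SHORT PROOF OF THE ASYMPTOTICS FOR\\
EXPONENTIAL FUNCTIONALS OF RANDOM WALKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorems on the decay of $\bE[F(I_n)]$, where $I_n$ is the
exponential functional of a random walk, in all six regimes. The proof combines the derivative of
Spitzer's identity with a telescoping sum, treats light and heavy tails together, and quotes no
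conditional limit theorem. It removes several hypotheses, covers lattice walks, and corrects some
of the printed constants. The two most complicated coefficients turn out to be products of one
factor for each end of the path.
\end{abstract}

{\small\textit{MSC2020 subject classifications:} Primary 60G50; secondary 60F10, 60K37.}

\section{Introduction}

Let $S$ be a random walk started at $0$ whose steps are independent copies of a real random
variable $X\not\equiv0$. Its exponential functional is
\[
I_0=0,\qquad I_n=\sum_{k=1}^n e^{-S_k},\quad n\ge1 .
\]
Unless $S$ drifts to $+\infty$, we have $I_n\to\infty$, and one asks how fast $\bE[F(I_n)]$ tends
to zero when $F$ vanishes at infinity. The purpose of this paper is to prove the answer of
Xu \cite{Xu} in a simpler way.

The question comes from random media. For $F(u)=(1+u)^{-1}$ the expectation is the survival
probability of a branching process with random geometric offspring laws, and a similar expectation
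gives the tail of the maximum of a walk in random environment \cite{Af}. Survival probabilities
were studied in \cite{Ko,AGKV} for oscillating $S$, in \cite{GL,ABKV} for negative drift and light
tails, and in \cite{VZ,BV} for heavy tails. Hirano \cite{Hi} treated completely monotone $F$ in one
regime. For L\'evy processes see \cite{LX,PS,MS}, and for exactly solvable walks see \cite{Ou}.

For general $F$, let $\theta_F$ be its polynomial rate of decay, let $\Lambda$ minimize
$\bE[e^{\lambda X}]$ over $[0,\theta_F]$, and let $\bQ$ be the exponential tilt of $\bP$ with
parameter $\Lambda$. Xu found the exact asymptotics in the following six cases.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $0=\Lambda<\theta_F$ & $0<\Lambda<\theta_F$ & $0<\Lambda=\theta_F$\\ \hline
$S$ oscillates under $\bQ$ & Case I & Case II & Case III\\ \hline
$S$ drifts to $-\infty$ under $\bQ$ & Case IV & Case V & Case VI\\ \hline
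\end{tabular}
\end{center}
The proofs in \cite{Xu} locate the minimum of the path, and in Cases IV and V also its large step,
case by case. They use more than thirty auxiliary statements, among them several conditional limit
theorems from earlier papers.

Our argument has two main steps. First, the derivative of Spitzer's identity expresses the walk
killed below a level through the free walk, so that any local estimate for $S_n$ passes to the
killed walk. Second, we write $e^{-qI_n}$ as a telescoping sum from each end of the path. The term
with index $j$ is at most $qe^{-S_j}$, and this makes the sum dominated. Cases II, IV and V then
follow from one computation, in which the large step never has to be located. Case I needs only
the telescoping sum and a Tauberian theorem, and Cases III and VI follow by time reversal. Apart
from textbook facts on renewal functions, stable laws and regular variation, we quote three results:
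Spitzer's identity, Karamata's Tauberian theorem and the Gnedenko--Stone local limit theorem.

Several ingredients have precedents. Killed-walk asymptotics are derived from Wiener--Hopf
identities in \cite{Hi,ABKV,Xu}, where \cite{ABKV} relies on a theorem of Chover, Ney and Wainger
\cite{CNW}; a differentiated identity is used in \cite{VW}. The asymptotic independence of the two
ends, and the cut into thirds, appear in \cite{Hi,ABKV} and \cite{ABKV} respectively. Coefficients
are described through a receding barrier in \cite{LX}. Tauberian proofs of the L\'evy analogues of
Cases I and IV, based on Bernstein-gamma functions, are given in \cite{PS,MS}, and \cite{MS} already
dispenses with local regular variation there. Our large deviation estimate is the usual truncation
argument \cite{Na,DDS}, and the telescoping sum is the familiar expansion of a Feynman--Kac weight.
The contribution of this paper is to assemble these into one self-contained proof.

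Section~\ref{s2} fixes notation and states the results. Section~\ref{s3} contains four lemmas on
random walks. The cases $\Lambda<\theta_F$ are proved in Section~\ref{s4} and the cases
$\Lambda=\theta_F$ in Section~\ref{s5}. Section~\ref{s6} compares our statements with those of
\cite{Xu}.

\section{Preliminaries and main results}\label{s2}

Throughout, $F$ is a positive, bounded, measurable function on $(0,\infty)$ with
\[
\theta_F:=\sup\Big\{\theta\ge0:\sup_{u>0}u^\theta F(u)<\infty\Big\}>0 .
\]
As in \cite{Xu}, we assume that $\varrho:=\inf_{\lambda\in[0,\theta_F]}\bE[e^{\lambda X}]$ is
attained at some $\Lambda<\infty$. Under $\bQ$ the steps are independent with law
$\varrho^{-1}e^{\Lambda z}\bP(X\in dz)$. We write $\bQ[\,\cdot\,]$ for the expectation, so that
\begin{equation}\label{tilt}
\bE[F(I_n)]=\varrho^n\,\bQ[e^{-\Lambda S_n}F(I_n)] .
\end{equation}
If $\Lambda=0$, then $\bQ=\bP$ and $\varrho=1$. We write $\nu(f)=\int f\,d\nu$,
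$z^\pm=\max(\pm z,0)$ and $e_q(u)=e^{-qu}$. The letter $C$ denotes constants that may change from
line to line and never depend on time indices.

\subsection{Random walks}

All objects below are defined under $\bQ$. Put
\[
D_n=-\min_{0\le k\le n}S_k,\qquad R_n=S_n+D_n ,
\]
and let $\sigma_n^-$ be the first time in $[0,n]$ at which this minimum is attained. Let
$\tau_0^-$ and $\tau_0^+$ be the entrance times into $(-\infty,0)$ and $(0,\infty)$. A tilde marks
an independent copy. A hat marks a quantity defined for the dual walk $\hat S$, which has the law
of $-S$. In particular $(S_{n-k}-S_n)_{k\le n}$ is a copy of $(\hat S_k)_{k\le n}$.

The renewal function of the strict descending ladder heights is
\[
V(x)=\sum_{k\ge0}\bQ(\sigma_k^-=k,\ S_k\ge-x).
\]
It vanishes for $x<0$, and $V(0)=1$ and $V(x)\le C(1+x)$ for $x\ge0$. Put
$c=\sum_{n\ge0}\bQ(D_n=R_n=0)$, which is finite because $X\not\equiv0$. Cutting a path at the first
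and last times of its minimum, and reversing the final piece, gives
\begin{equation}\label{green}
\sum_{n\ge0}\bQ(D_n\le x,\ R_n\le y)=c\,V(x)\hat V(y).
\end{equation}

Let $S^\uparrow$ be the walk conditioned to stay nonnegative \cite{BD}, that is, the chain with
kernel $V(y)\bQ(x+X\in dy)/V(x)$. By \eqref{harm} below this kernel has mass at most one, and mass
one if $\bQ[\tau_0^-]=\infty$. Any missing mass is sent to the absorbing state $+\infty$. Put
$I^\uparrow_\infty=\sum_{k\ge1}e^{-S_k^\uparrow}$, and define $S^\downarrow$ and
$I^\downarrow_\infty$ in the same way from $\hat S$. These two chains are independent of each other
and of the walk. They start at $0$ unless a subscript on $\bQ$ gives another starting point.

All coefficients are expressed through the measures
\begin{equation}\label{eta}
\eta_x=\sum_{k\ge0}\bQ\big(I_k+e^{-S_k}I^\uparrow_\infty\in\cdot\ ;\ \sigma_k^-=k,\ S_k\ge-x\big),
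\qquad \eta=\eta_\infty ,
\end{equation}
and their duals $\hat\eta_x$ and $\hat\eta$. Finally, for $0<\Lambda<\theta_F$ let
\begin{gather*}
\cL=\int_0^\infty e^{-\Lambda y}\hat V(y)\,dy,\qquad
F_\Lambda(u)=\int_0^\infty t^{\Lambda-1}F(u+t)\,dt,\\
\Psi(z)=c\,e^{-\Lambda z}\iint F\big(u+e^{-z}(1+v)\big)\,\eta(du)\,\hat\eta(dv).
\end{gather*}

\subsection{Main results}

All asymptotics are as $n\to\infty$. It is part of each theorem that its coefficient is finite and
positive.

\subsubsection{The oscillating cases}

\begin{condition}[Spitzer]\label{cS}
$n^{-1}\sum_{k=1}^n\bQ(S_k>0)\to\rho\in(0,1)$.
\end{condition}

Under this condition the following functions are slowly varying:
\[
\ell_1(t)=\frac{\exp\big\{\sum_{k\ge1}\frac{(1-1/t)^k}{k}(\bQ(S_k\ge0)-\rho)\big\}}{\Gamma(\rho)},
\qquad
\hat\ell_1(t)=\frac{\exp\big\{\sum_{k\ge1}\frac{(1-1/t)^k}{k}(\rho-\bQ(S_k>0))\big\}}{\Gamma(1-\rho)} .
\]

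\begin{theorem}[Case I]\label{tI}
Let $\Lambda=0$, let $F$ be continuous and assume Condition~\ref{cS}. Then
\[
\bE[F(I_n)]\sim C_{F,1}\,\bP(\tau_0^->n)\sim C_{F,1}\,n^{\rho-1}\ell_1(n),\qquad C_{F,1}=\eta(F).
\]
\end{theorem}

\begin{condition}\label{cD}
Under $\bQ$, $S_n/(n^{1/\alpha}\ell_2(n))$ converges in law to a strictly stable law with index
$\alpha\in(0,2]$, positivity parameter $\rho\in(0,1)$ and density $g_\alpha$. Here $\ell_2$ is
slowly varying.
\end{condition}

This implies Condition~\ref{cS} and $g_\alpha(0)>0$. Put $A_n=n^{-1-1/\alpha}/\ell_2(n)$. We call
$X$ lattice if it is concentrated on some set $d+h\mathbb Z$, and then take $h$ maximal.

\begin{theorem}[Case II]\label{tII}
Let $0<\Lambda<\theta_F$, let $F$ be continuous and assume Condition~\ref{cD}. If $X$ is not
lattice, then
\[
\bE[F(I_n)]\sim C_{F,2}\,\bP(\tau_0^->n)\sim C_{F,2}\,c\,g_\alpha(0)\,\cL\,\varrho^nA_n,\qquad
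C_{F,2}=\frac{\eta(F_\Lambda)\;\hat\eta\big((1+\cdot)^{-\Lambda}\big)}{\cL}.
\]
If $X$ is lattice, then, with both sums over $z\in nd+h\mathbb Z$,
\[
\bE[F(I_n)]\sim g_\alpha(0)\varrho^nA_n\,h\sum_z\Psi(z),\qquad
\bP(\tau_0^->n)\sim g_\alpha(0)\varrho^nA_n\,c\,h\sum_ze^{-\Lambda z}\hat V(z).
\]
\end{theorem}

\begin{theorem}[Case III]\label{tIII}
Let $\Lambda=\theta_F$, let $F(u)\sim K_0u^{-\Lambda}$ as $u\to\infty$ with $K_0>0$, and assume
Condition~\ref{cS}. Then, with $C_{F,3}=\hat\eta\big((1+\cdot)^{-\Lambda}\big)$,
\[
\bE[F(I_n)]\sim K_0C_{F,3}\,\varrho^n\,\bQ(\tau_0^+>n)\sim K_0C_{F,3}\,\varrho^nn^{-\rho}\hat\ell_1(n).
\]
\end{theorem}

\subsubsection{The negative drift cases}

Here we assume $a:=-\bQ[X]\in(0,\infty)$. The strong law gives $\hat I_\infty<\infty$ almost surely.

\begin{theorem}[Case VI]\label{tVI}
Let $\Lambda=\theta_F$ and let $F(u)\sim K_0u^{-\Lambda}$ as $u\to\infty$ with $K_0>0$. Then
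\[
\bE[F(I_n)]\sim K_0\,\bQ[(1+\hat I_\infty)^{-\Lambda}]\,\varrho^n .
\]
\end{theorem}

\begin{condition}\label{cR}
$\bQ(X>x)\sim x^{-\beta}\ell_3(x)$ as $x\to\infty$, with $\beta>1$ and $\ell_3$ slowly varying.
\end{condition}

\begin{theorem}[Case IV]\label{tIV}
Let $\Lambda=0$, let $F$ be continuous with a limit $F(0):=F(0+)$, and assume Condition~\ref{cR}.
Then
\[
\bE[F(I_n)]\sim\frac{C_{F,4}}{\bE[\tau_0^-]}\,\bP(\tau_0^->n)\sim C_{F,4}\,\bP(X\ge an),\qquad
C_{F,4}=\sum_{k\ge0}\bE[F(I_k)].
\]
\end{theorem}

\begin{theorem}[Case V]\label{tV}
Let $0<\Lambda<\theta_F$ and let $F$ be continuous. Assume Condition~\ref{cR}, and that
$\bQ(x<X\le x+\delta)\sim\delta\beta x^{-1-\beta}\ell_3(x)$ as $x\to\infty$ for each $\delta>0$. Put
$B_n=\frac{\beta}{an}\bQ(X\ge an)$. Then
\[
\bE[F(I_n)]\sim\frac{C_{F,5}}{c\,\cL}\,\bP(\tau_0^->n)\sim C_{F,5}\,\varrho^nB_n ,
\]
where, with $\hat I_\infty$ independent of $S$,
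\[
C_{F,5}=\sum_{k\ge0}\int_{\mathbb R}e^{-\Lambda z}\,
\bQ\big[F\big(I_k+e^{-z}(1+\hat I_\infty)\big)\big]\,dz .
\]
\end{theorem}

Compared with \cite{Xu}, continuity replaces Lipschitz continuity everywhere. Case III needs no
domain of attraction. Case IV needs neither monotonicity of $F$ nor local regular variation. Case V
needs neither $\beta\ne2$ nor an extra moment.

\section{Auxiliary results for random walks}\label{s3}

\subsection{General random walk}

For $\lambda,\mu\ge0$ put $Z_n(\lambda,\mu)=\bQ[e^{-\lambda D_n-\mu R_n}]$ and
$\gamma_n(\lambda,\mu)=\bQ[e^{-\lambda S_n^--\mu S_n^+}]$. Spitzer's identity \cite{Sp} (see also
\cite[\S8.9]{BGT}) states that
\begin{equation}\label{spitzer}
\sum_{n\ge0}s^nZ_n(\lambda,\mu)=\exp\Big\{\sum_{n\ge1}\frac{s^n}{n}\gamma_n(\lambda,\mu)\Big\},
\qquad 0\le s<1 .
\end{equation}
Letting $\lambda\to\infty$ with $\mu=0$, and then letting both tend to $\infty$, we get
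\begin{equation}\label{G}
G(s):=\sum_{n\ge0}s^n\bQ(\tau_0^->n)=\exp\Big\{\sum_{n\ge1}\frac{s^n}{n}\bQ(S_n\ge0)\Big\},\qquad
c=\exp\Big\{\sum_{n\ge1}\frac{\bQ(S_n=0)}{n}\Big\}.
\end{equation}
Differentiating \eqref{spitzer} in $s$ gives $nZ_n=\sum_{j<n}\gamma_{n-j}Z_j$. By uniqueness of
Laplace transforms, for every bounded measurable $f$,
\begin{equation}\label{diff}
n\,\bQ[f(D_n,R_n)]=\sum_{j=0}^{n-1}\bQ\big[f(D_j+\tilde S_{n-j}^-,\ R_j+\tilde S_{n-j}^+)\big].
\end{equation}
If $\lambda,\mu>0$, then $\sum_jZ_j<\infty$ by \eqref{green}. Since $\gamma_k\le1$, it follows that
\begin{equation}\label{1/n}
Z_n(\lambda,\mu)=O(1/n),\qquad\lambda,\mu>0 .
\end{equation}

For $q\ge0$ we have the telescoping sum $e^{-qI_n}=\sum_{j=0}^n\Delta_j(q)$, where
\[
\Delta_0(q)=1,\qquad \Delta_j(q)=e^{-qI_j}-e^{-qI_{j-1}}\in[-qe^{-S_j},0],\quad j\ge1 .
\]

\begin{lemma}\label{abel}
For any walk, $I^\uparrow_\infty<\infty$ almost surely, and for all $x,q\ge0$,
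\[
\eta_x(e_q)=V(x)\,\bQ_x\big[e_q(e^xI^\uparrow_\infty)\big]
=\sum_{j\ge0}\bQ\big[\Delta_j(q)V(x+S_j);D_j\le x\big]
=\lim_{s\uparrow1}\frac{\sum_ns^n\bQ[e^{-qI_n};D_n\le x]}{G(s)} .
\]
\end{lemma}

\begin{proof}
Cutting at $\sigma_n^-$ gives
\begin{equation}\label{Vs}
\sum_{n\ge0}s^n\bQ(D_n\le x)=V_s(x)G(s),\qquad
V_s(x):=\sum_{k\ge0}s^k\bQ(\sigma_k^-=k,\ S_k\ge-x),
\end{equation}
and $V_s\uparrow V$ as $s\uparrow1$. Conditioning on the first step gives
$V_s(x)=1/G(s)+s\bQ[V_s(x+X)]$. Hence
\begin{equation}\label{harm}
V(x)=1/\bQ[\tau_0^-]+\bQ[V(x+X)],\qquad x\ge0,
\end{equation}
as required for the definition of $S^\uparrow$.

On $\{S_j^\uparrow<\infty\}$, the first $j$ steps of $S^\uparrow$ started at $x$ have density
$\one_{\{D_j\le x\}}V(x+S_j)/V(x)$ with respect to those of $S$. On $\{D_j\le x\}$ we have
$x+S_j\ge R_j$. So $\bQ_x[I^\uparrow_\infty]\le C\sum_j\bQ[e^{-R_j/2};D_j\le x]$, which is finite by
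\eqref{green}. Telescoping $e_q(e^xI^\uparrow_\infty)$ and using the same density gives the second
equality of the lemma.

Let $\chi_s(x,q)$ be the ratio on the right. Telescoping, the Markov property and \eqref{Vs} give
\[
\chi_s(x,q)=\sum_{j\ge0}s^j\,\bQ\big[\Delta_j(q)V_s(x+S_j);D_j\le x\big].
\]
The terms with $j\ge1$ are nonpositive, so monotone convergence gives the third equality. Cutting at
$\sigma_n^-$ instead gives
\[
\chi_s(x,q)=\sum_{k\ge0}s^k\,\bQ\big[e^{-qI_k}\chi_s(0,qe^{-S_k});\ \sigma_k^-=k,\ S_k\ge-x\big].
\]
We have just shown that $\chi_s(0,q')\to\bQ[e^{-q'I^\uparrow_\infty}]$, and $0\le\chi_s(0,q')\le1$.
Since $V(x)<\infty$, the last sum tends to $\eta_x(e_q)$ by dominated convergence.
\end{proof}

Suppose that $S$ has negative drift. Then $\hat V(\infty)<\infty$, and
$G(1)=\bQ[\tau_0^-]=c\hat V(\infty)$ by \eqref{green}. The limit in Lemma~\ref{abel} can now be read
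off. It shows that $\eta_x=\sum_k\bQ(I_k\in\cdot\,;D_k\le x)/\bQ[\tau_0^-]$ and
$\hat\eta_x=\bQ(\hat I_\infty\in\cdot\,;\hat D_\infty\le x)/\bQ(\hat D_\infty=0)$. As $\hat\eta$ has
mass $\hat V(\infty)$, we obtain
\begin{equation}\label{drift}
c\hat V(\infty)\,\eta=\sum_{k\ge0}\bQ(I_k\in\cdot\,),\qquad
\hat\eta=\hat V(\infty)\,\bQ(\hat I_\infty\in\cdot\,).
\end{equation}

\subsection{Oscillating random walk}

We use Karamata's theorem in the following form \cite[XIII.5, Theorem 5]{Fe}. If $p_n\ge0$ is
monotone and $\sum p_ns^n\sim(1-s)^{-\rho}\ell(1/(1-s))$ as $s\uparrow1$, with $\rho>0$ and $\ell$
slowly varying, then $p_n\sim n^{\rho-1}\ell(n)/\Gamma(\rho)$.

\begin{lemma}\label{osc}
Under Condition~\ref{cS}, for $x,q\ge0$ and $\lambda>0$,
\[
b_n:=\bQ(\tau_0^->n)\sim n^{\rho-1}\ell_1(n),\qquad
\bQ[e^{-qI_n};D_n\le x]\sim\eta_x(e_q)\,b_n,\qquad Z_n(\lambda,0)=O(b_n).
\]
\end{lemma}

\begin{proof}
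Since $c<\infty$, \eqref{G} and Kronecker's lemma show that the Ces\`aro means of $\bQ(S_n=0)$ tend
to $0$. Hence $(1-s)G'(s)/G(s)=(1-s)\sum_{n\ge1}s^{n-1}\bQ(S_n\ge0)\to\rho$. Therefore
$G(1-1/t)=\Gamma(\rho)t^\rho\ell_1(t)$ is regularly varying with index $\rho$. The three sequences
are nonincreasing. By Lemma~\ref{abel} and \eqref{Vs}, their generating functions are asymptotic to
$G(s)$ times $1$, $\eta_x(e_q)$ and $\int e^{-\lambda y}V(dy)$ respectively. Apply Karamata's
theorem.
\end{proof}

\subsection{Local estimates for the free and the killed walk}

From now on Cases II, IV and V are treated together, with the following data.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $b_n$ & $m_n$\\ \hline
Case II, not lattice & $g_\alpha(0)A_n$ & Lebesgue measure\\
Case II, lattice & $g_\alpha(0)A_n$ & $h\,\times$ counting measure on $nd+h\mathbb Z$\\
Case IV & $\bQ(X\ge an)$ & unit mass at $+\infty$\\
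Case V & $B_n$ & Lebesgue measure\\ \hline
\end{tabular}
\end{center}
In Case IV, functions of $z$ are evaluated at $+\infty$ by taking limits, and $e^{-\Lambda z}\equiv1$.
In every row $b_n$ is regularly varying and summable, so $b_j\le Cb_n$ for $n/3\le j\le n$. The
translate of $m_{n-j}$ by a sum of $j$ steps is $m_n$. Also, uniformly in $n$ and $y\in\mathbb R$,
\begin{equation}\label{m}
\int_{[y,\infty]}e^{-\Lambda z}m_n(dz)\le Ce^{-\Lambda y},\qquad
\int e^{-\Lambda z}\hat V(y+z)\,m_n(dz)\le Ce^{\Lambda y}.
\end{equation}
Fix $\mu=\min(\Lambda,1)/2$. A \emph{test function} is a function $g$ on $\mathbb R$ that vanishes
near $-\infty$, is continuous apart from finitely many jumps, is $O(e^{-\Lambda z})$, and has a
limit at $+\infty$.

\begin{lemma}\label{free}
In Cases II, IV and V, for every $\lambda>0$ and every test function $g$,
\[
\gamma_n(\lambda,\mu)=O(nb_n),\qquad \bQ[g(S_n)]=nb_n\big(m_n(g)+o(1)\big).
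\]
\end{lemma}

\begin{proof}
It suffices to take $g=\one_J$, where $J$ is a bounded interval if $\Lambda>0$ and a right half-line
if $\Lambda=0$. Indeed, if $\Lambda>0$, the part of $g$ beyond a large level $y$ contributes
$O(nb_ne^{-\Lambda y/2})$ to both sides, by the first claim and \eqref{m}. What remains of $g$ (all
of it, if $\Lambda=0$) is a uniform limit of linear combinations of such indicators, supported in one
fixed such interval.

\emph{Case II.} Put $\kappa_n=n^{1/\alpha}\ell_2(n)$. The Gnedenko--Stone theorem
\cite[\S8.4]{BGT} states that
\[
\kappa_n\,\bQ(z\le S_n<z+\delta)=\delta\,g_\alpha(z/\kappa_n)+o(1)
\]
uniformly in $z$. This holds for each $\delta>0$ if $X$ is not lattice, and for $\delta=h$ and
$z\in nd+h\mathbb Z$ if it is. Since $g_\alpha$ is bounded and continuous, $\mu>0$ and
$nb_n=g_\alpha(0)/\kappa_n$, both claims follow.

\emph{Cases IV and V.} Let $f$ be $\one_J$ or $e^{-\lambda z^--\mu z^+}$. Fix
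$1<p<\min(\beta,2)$ and put $t=2(\beta+1)\log n/(an)$. Fix $\varepsilon\in(0,a)$ so small that
$t^{p-1}e^{t\varepsilon n}\to0$, and put $Y=\min(X,\varepsilon n)$. Then $\bQ[e^{tY}-1-tY]=o(t)$. On
$\{Y\le0\}$ this follows by dominated convergence, and on $\{Y>0\}$ the integrand is at most
$(tX)^pe^{t\varepsilon n}$. As $\bQ[Y]\le-a$, we get $\bQ[e^{tY}]\le e^{-at/2}$ for large $n$.

Let $N_k$ be the number of steps larger than $\varepsilon n$ among the first $k$. For large $n$ we
have $f(z)\le Ce^{tz}$ for all $z$, so
\[
\bQ[f(S_n);N_n=0]\le C\,\bQ[e^{tY}]^n\le Cn^{-\beta-1}=o(nb_n).
\]
Since the steps are exchangeable,
\[
\bQ[f(S_n);N_n\ge1]=n\,\bQ\Big[\frac{\varphi_n(S_{n-1})}{1+N_{n-1}}\Big],\qquad
\varphi_n(y):=\bQ[f(y+X);X>\varepsilon n].
\]
We have $\sup_y\varphi_n(y)=O(b_n)$. In Case IV this holds because $f$ is bounded. In Case V it holds
because $f$ decays exponentially and all unit intervals beyond $\varepsilon n$ have probability
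$O(B_n)$, uniformly. This proves the first claim. For $f=\one_J$, regular variation gives
$\varphi_n(y_n)/b_n\to m_n(J)$ whenever $y_n/n\to-a$; here $m_n$ does not depend on $n$. Moreover
$S_{n-1}/n\to-a$ and $N_{n-1}\to0$ in probability. Bounded convergence gives the second claim.
\end{proof}

\begin{lemma}\label{killed}
In Cases II, IV and V, $Z_n(\lambda,\mu)=O(b_n)$ for every $\lambda>0$. For every $x\ge0$ and every
test function $g$,
\[
\bQ[g(S_n);D_n\le x]=b_n\Big(c\,V(x)\int g(z)\hat V(x+z)\,m_n(dz)+o(1)\Big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{free}, $\sum_k\gamma_k/k<\infty$. Hence $\sum_jZ_j<\infty$ by \eqref{spitzer}, and
$\sum_{k\le n}\gamma_k=o(n)$ by Kronecker's lemma. Put $M_n=\max_{1\le j<n}Z_j/b_j$. In
$nZ_n=\sum_{j<n}\gamma_{n-j}Z_j$, the terms with $j\le n/2$ sum to $O(nb_n)$, and the others sum to at
most $CM_nb_n\sum_{k\le n}\gamma_k$. Thus $Z_n/b_n\le C+o(1)M_n$. It follows that $M_n$ is bounded,
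and that the terms with $j>n/2$ sum to $o(nb_n)$.

Now apply \eqref{diff} to $f(u,v)=g(v-u)\one_{\{u\le x\}}$. As $|f(u,v)|\le Ce^{-u-\mu v}$, the terms
with $j>n/2$ again sum to $o(nb_n)$. The $j$th term equals
\[
\bQ\big[g(S_j+\tilde S_{n-j});\ D_j\le x,\ R_j\le x+S_j+\tilde S_{n-j}\big].
\]
Condition on the first $j$ steps of $S$ and divide by $nb_n$. For fixed $j$, Lemma~\ref{free} shows
that the result differs by $o(1)$ from
\[
\int g(z)\one_{\{D_j\le x,\ R_j\le x+z\}}\,m_n(dz).
\]
Both quantities are at most $Ce^{-D_j-\mu R_j}$ in absolute value. For the first this holds when
$j\le n/2$, by Lemma~\ref{free}, and for the second it holds by \eqref{m}. Since
$\sum_jZ_j(1,\mu)<\infty$, dominated convergence lets us take expectations and sum over $j$. Now use
\eqref{green}.
\end{proof}

\section{Proof for Theorems \ref{tI}, \ref{tII}, \ref{tIV} and \ref{tV}}\label{s4}

In Case I let $b_n=\bQ(\tau_0^->n)$. For $x\in[0,\infty]$ define measures on $[0,\infty)$ by
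\begin{align*}
\nu_n^x(f)&=b_n^{-1}\,\bQ[e^{-\Lambda S_n}f(I_n);D_n\le x],\\
\pi_n^x(f)&=c\int m_n(dz)\,e^{-\Lambda z}\iint f\big(u+e^{-z}(1+v)\big)\,\eta_x(du)\,\hat\eta_{x+z}(dv),
\end{align*}
except that $\pi_n^x=\eta_x$ in Case I. We omit the superscript when $x=\infty$. By \eqref{tilt},
$\bE[F(I_n)]=\varrho^nb_n\nu_n(F)$. Note that $\pi_n^x$ depends on $n$ only in the lattice case of
Theorem~\ref{tII}.

\begin{proposition}\label{ends}
For all $x,q\in[0,\infty)$, $\nu_n^x(e_q)-\pi_n^x(e_q)\to0$.
\end{proposition}

\begin{proof}
In Case I this is Lemma~\ref{osc}. In the other cases put $N=\lfloor n/3\rfloor$ and
$\hat S_k=S_{n-k}-S_n$, so that
\begin{equation}\label{thirds}
I_n=I_N+\sum_{N<i<n-N}e^{-S_i}+e^{-S_n}(1+\hat I_N).
\end{equation}
To each time interval $[i,l]$ attach the weight
\[
W_{i,l}=\exp\Big\{-\tfrac12\Big(S_i-\min_{i\le r\le l}S_r\Big)
-\mu\Big(S_l-\min_{i\le r\le l}S_r\Big)\Big\}.
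\]
Consecutive intervals have independent weights. The mean of $W_{i,l}$ is $w_{l-i}$, where
$w_n:=Z_n(\frac12,\mu)=O(b_n)$ by Lemma~\ref{killed}. On $\{D_n\le x\}$ all heights $x+S_i$ are
nonnegative, and
\begin{equation}\label{W}
W_{i,l}\ge e^{-(x+S_i)/2-\mu(x+S_l)} .
\end{equation}
As $\mu\le\min(\Lambda,\frac12)$, this gives $e^{-S_i-\Lambda S_n}\le CW_{0,i}W_{i,n}$ on that event.
So deleting the middle sum in \eqref{thirds} changes $b_n\nu_n^x(e_q)$ by at most
$C\sum_{N<i<n-N}w_iw_{n-i}\le Cb_n\sum_{i>N}w_i=o(b_n)$.

We now telescope from both ends. With $\phi_k(z)=e^{-\Lambda z-qe^{-z}}\hat\Delta_k(qe^{-z})$,
\begin{equation}\label{double}
\nu_n^x(e_q)=\sum_{j,k=0}^Nb_n^{-1}\,\bQ\big[\Delta_j(q)\phi_k(S_n);D_n\le x\big]+o(1).
\end{equation}
Condition on the first $j$ and the last $k$ steps. Their joint law does not depend on $n$, and they
are independent of the middle walk $S'$, which has $n-j-k$ steps. We have
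$S_n=S_j+S'_{n-j-k}-\hat S_k$ and
\[
\{D_n\le x\}=\{D_j\le x\}\cap\{D'_{n-j-k}\le x+S_j\}\cap\{\hat D_k\le x+S_n\}.
\]
Apply Lemma~\ref{killed} to $S'$, with barrier $x+S_j$ and a translate of the test function
$\phi_k(z)\one_{\{\hat D_k\le x+z\}}$. For fixed $j$ and $k$, the conditional version of the $(j,k)$
term in \eqref{double} differs by $o(1)$ from
\[
T_n^{j,k}=c\,\Delta_j(q)V(x+S_j)\one_{\{D_j\le x\}}
\int\phi_k(z)\hat V(x+z+\hat S_k)\one_{\{\hat D_k\le x+z\}}\,m_n(dz).
\]

We claim that both quantities are at most $CW_{0,j}W_{n-k,n}$ in absolute value, the first one for
$j,k\le N$. Recall that
\[
|\Delta_j(q)|\le qe^{-S_j}\ \ (j\ge1),\qquad
|\phi_k(z)|\le qe^{-\Lambda z-(z+\hat S_k)}\ \ (k\ge1),\qquad |\phi_0(z)|\le e^{-\Lambda z}.
\]
By \eqref{W} and $W_{i,i}=1$, the integrand in \eqref{double} is at most
$CW_{0,j}W_{j,n-k}W_{n-k,n}$. Since $w_{n-j-k}\le Cb_n$, the first bound follows. For $T_n^{j,k}$ we
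use $V(y),\hat V(y)\le Ce^{y/2}$ and \eqref{m}. On the events in its definition, $x+S_j\ge R_j$ and
$x+z+\hat S_k\ge\hat R_k$. So the factor before the integral is at most
$Ce^{-R_j/2}\one_{\{D_j\le x\}}\le CW_{0,j}$, and the integral is at most
$Ce^{-\hat R_k/2-\Lambda\hat D_k}\le CW_{n-k,n}$. This proves the claim.

Since $\sum_{j,k}w_jw_k<\infty$, dominated convergence gives
$\nu_n^x(e_q)=\sum_{j,k\ge0}\bQ[T_n^{j,k}]+o(1)$. By Lemma~\ref{abel}, applied to $S$ and to $\hat S$,
this double sum equals
\[
c\,\eta_x(e_q)\int e^{-\Lambda z-qe^{-z}}\,\hat\eta_{x+z}(e_{qe^{-z}})\,m_n(dz)=\pi_n^x(e_q).
\qedhere
\]
\end{proof}

\begin{proposition}\label{final}
The sequence $\pi_n(F)$ is bounded away from $0$ and $\infty$, and $\nu_n(F)-\pi_n(F)\to0$.
\end{proposition}

\begin{proof}
Fix $\Lambda<\theta'<\theta<\theta_F$, so that $F(u)\le Cu^{-\theta}$. Let $x\ge0$. If $D_n>x$, then
$I_n>e^x$. Likewise $\eta-\eta_x$ is carried by $\{u>e^x\}$, and $\hat\eta-\hat\eta_{x+z}$ by
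$\{1+v>e^{x+z}\}$. Hence
\[
\nu_n=\nu_n^x\quad\text{and}\quad\pi_n=\pi_n^x\quad\text{on }[0,e^x].
\]
By Lemmas~\ref{osc} and~\ref{killed} and by \eqref{m}, uniformly in $n$ and $x$,
\[
\nu_n^x(1)\le b_n^{-1}e^{\theta'x}Z_n(\theta'-\Lambda,\Lambda)\le Ce^{\theta'x},\qquad
\pi_n^x(1)\le CV(x)e^{\Lambda x}\le Ce^{\theta'x}.
\]
The functions $e_q$, $q\ge0$, span a dense subspace of $C[0,\infty]$. So Proposition~\ref{ends} gives
$\nu_n(f)-\pi_n(f)\to0$ for every continuous $f$ with compact support in $[0,\infty)$. Moreover
$(\nu_n+\pi_n)[0,u]\le Cu^{\theta'}$ for $u\ge1$, and therefore
\[
\int_{[r,\infty)}F\,d(\nu_n+\pi_n)\le Cr^{\theta'-\theta},\qquad r\ge1 .
\]
This shows that $\pi_n(F)$ is bounded. It also proves the convergence in Case IV, where $F$ is
continuous at $0$.

In the other cases $\sup_n\pi_n[0,\delta]\to0$ as $\delta\to0$. In Case I this holds because
$I^\uparrow_\infty>0$. In Cases II and V, $u+e^{-z}(1+v)\le\delta<1$ forces $z\ge\log(1/\delta)$, so
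$\pi_n[0,\delta]=\pi_n^0[0,\delta]\le c\int_{z\ge\log(1/\delta)}e^{-\Lambda z}\hat V(z)\,m_n(dz)$.
Testing against a continuous function shows that
$\limsup_n\nu_n[0,\delta]\le\sup_n\pi_n[0,2\delta]$. As $F$ is bounded, a neighbourhood of $0$ is
negligible too, and the convergence follows.

Finally $\pi_n(F)>0$, because $F>0$ on $(0,\infty)$. In the lattice case,
$\pi_n(F)\ge h\inf_{[0,h]}\Psi>0$, because $\Psi$ is positive and, by Fatou's lemma, lower
semicontinuous.
\end{proof}

\begin{proof}[Proof for Theorems \ref{tI}, \ref{tII}, \ref{tIV} and \ref{tV}]
By Proposition~\ref{final}, $\bE[F(I_n)]\sim\varrho^nb_n\pi_n(F)$. With Lemma~\ref{osc}, this is
Theorem~\ref{tI}. In the other cases $\pi_n(F)=m_n(\Psi)$, and Lemma~\ref{killed} with $x=0$ and
$g(z)=e^{-\Lambda z}\one_{\{z\ge0\}}$ gives
\[
\bP(\tau_0^->n)\sim\varrho^nb_n\,c\int e^{-\Lambda z}\hat V(z)\,m_n(dz).
\]
This proves the lattice part of Theorem~\ref{tII}. For the other part, the substitution
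$t=e^{-z}(1+v)$ gives
$\int\Psi(z)\,dz=c\,\eta(F_\Lambda)\,\hat\eta((1+\cdot)^{-\Lambda})$. In Case IV,
$c\hat V(\infty)=\bE[\tau_0^-]$, and $\pi_n(F)=c\hat V(\infty)\eta(F)=C_{F,4}$ by \eqref{drift}. In
Case V, \eqref{drift} gives $\int\Psi(z)\,dz=C_{F,5}$.
\end{proof}

\section{Proof for Theorems \ref{tIII} and \ref{tVI}}\label{s5}

The function $K(u)=(1+u)^\Lambda F(u)$ is bounded and tends to $K_0$ at infinity. With
$\hat S_k=S_{n-k}-S_n$ we have $e^{S_n}(1+I_n)=1+\hat I_n\ge e^{R_n}$. So \eqref{tilt} becomes
\[
\varrho^{-n}\bE[F(I_n)]=\bQ\big[(1+\hat I_n)^{-\Lambda}K(I_n)\big].
\]
Put $p_n=\bQ[(1+\hat I_n)^{-\Lambda}]$. In Case VI, $p_n\to\bQ[(1+\hat I_\infty)^{-\Lambda}]>0$. In
Case III, $\hat S$ satisfies Condition~\ref{cS} with parameter $1-\rho$. The proof of
Theorem~\ref{tI} uses nothing else about the walk, so
\[
p_n\sim C_{F,3}\,\bQ(\tau_0^+>n)\sim C_{F,3}\,n^{-\rho}\hat\ell_1(n).
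\]
In both cases $np_n\to\infty$. For fixed $r\ge1$, the event $I_n\le r$ forces $e^{D_n}\le r$. Hence,
by \eqref{1/n},
\[
\bQ\big[(1+\hat I_n)^{-\Lambda};I_n\le r\big]\le r\,Z_n(1,\Lambda)=O(1/n)=o(p_n).
\]
Letting $r\to\infty$ gives $\varrho^{-n}\bE[F(I_n)]\sim K_0p_n$, which proves both theorems. \qed

\section{Comparison of the coefficients}\label{s6}

We refer to the arXiv version of \cite{Xu}. The coefficients in Cases I and VI are the ones printed
there. The others agree after the rewritings and corrections below.

\medskip\noindent\emph{Case II.} We have $\cL\,C_{F,2}=c^{-1}\int\Psi(z)\,dz$. Expand $\eta$ and
$\hat\eta$ by \eqref{eta}, using independent walks $S$ and $\hat S$ and summation indices $k$ and
$l$. Split the integral according to whether $S_k\le z+\hat S_l$ or $S_k\ge z+\hat S_l$; the overlap
is Lebesgue-null. On the first part put $y=z-S_k$. Summing over $l$ produces $\hat\eta_y$, which by
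Lemma~\ref{abel} is $\hat V(y)$ times the law of $e^yI^\downarrow_\infty$ started at $y$. On the
second part put $y=-z-\hat S_l$, which produces $\eta_y$ in the same way, and reverse the $l$ steps
of $\hat S$. This turns $-\hat S_l$ into $S_l$, $e^{\hat S_l}(1+\hat I_l)$ into $1+I_l$, and
$\{\hat\sigma_l^-=l\}$ into $\{S_1,\dots,S_l>0\}$. Thus
\begin{align*}
C_{F,2}=\frac1{\cL}\sum_{k\ge0}\int_0^\infty\Big\{&e^{-\Lambda y}\hat V(y)\,
\bQ_{(0,y)}\big[e^{-\Lambda S_k}F\big(I_k+e^{-S_k}(I^\uparrow_\infty+e^{-y}+I^\downarrow_\infty)\big);
\sigma_k^-=k\big]\\
&+e^{\Lambda y}V(y)\,\bQ_{(y,0)}\big[e^{-\Lambda S_k}
F\big(e^y(1+I_k+I^\uparrow_\infty+I^\downarrow_\infty)\big);S_1,\dots,S_k>0\big]\Big\}\,dy,
\end{align*}
where the subscript gives the starting points of $(S^\uparrow,S^\downarrow)$. This is the formula of
\cite{Xu}, with two changes in the second term. The two starting points are printed there in the
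opposite order; ours is the order in the conditional limit theorems of \cite[\S2.3]{ABKV}. Also, the
event is printed there as $\{\tau_0^->k\}$, which is the same event when $c=1$.

\medskip\noindent\emph{Lattice walks and the factor $c$.} Lattice walks are not excluded in Case II
of \cite{Xu}, but the statement given there fails for them. Take steps $\pm1$ with negative drift and
put $r=e^{-\Lambda}$. Then $\hat V(z)=z+1$ on the nonnegative integers. The last sum in
Theorem~\ref{tII} equals $(1+r^2)/(1-r^2)^2$ for even $n$ and $2r/(1-r^2)^2$ for odd $n$, so
$\bP(\tau_0^->n)/(\varrho^nA_n)$ does not converge. In Cases II and V, the factor $c$ is absent from
the asymptotics of $\bP(\tau_0^->n)$ in \cite{Xu}. By \eqref{G}, $c=1$ exactly when $\bP(S_n=0)=0$
for all $n\ge1$.

\medskip\noindent\emph{Case III.} Expanding $\hat\eta$ by \eqref{eta} gives the series in \cite{Xu}.
The symbol $\hat I^\uparrow_\infty$ there must be read as the functional of $\hat S$ conditioned to
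stay nonnegative, which is our $I^\downarrow_\infty$.

\medskip\noindent\emph{Case IV.} In \cite{Xu} the $k$th term, $k\ge1$, is the mean of
\[
\lim_{n\to\infty}\bE\big[F(I_{k-1}+e^{-S_{k-1}-X}\tilde I_n)\,\big|\,X\ge an,\ S_1,\dots,S_{k-1}\big].
\]
Given $X\ge an$, the ratio $X/n$ converges in law to a variable that exceeds $a$ almost surely, while
$n^{-1}\log\tilde I_n\to a$. So $e^{-X}\tilde I_n\to0$ in probability, the limit equals $F(I_{k-1})$,
and the two series coincide.

\medskip\noindent\emph{Case V.} Replacing $z$ by $z+S_k$ turns our $k$th term into the $k$th term of
\cite{Xu}. The series is printed there from $k=1$. It must start at $k=0$, as it does in the proof
given there.

\end{document}
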